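\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mA}{\mathcal A}\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}\newcommand{\mP}{\mathcal P}
\newcommand{\mV}{\mathcal V}\newcommand{\mW}{\mathcal W}
\newcommand{\sC}{\mathscr C}\newcommand{\sD}{\mathscr D}
\newcommand{\sN}{\mathscr N}\newcommand{\sV}{\mathscr V}
\newcommand{\bP}{\mathbb P}\newcommand{\bE}{\mathbb E}
\newcommand{\y}{\mathsf y}\newcommand{\tu}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
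\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Psh}{Psh}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Alg}{Alg}\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Quil}{Quil}\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\colim}{colim}\DeclareMathOperator{\Cat}{Cat}

\begin{document}

\title{Weak enrichment over an arbitrary monoidal model category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed proarrow equipment of weakly enriched categories is attached to every monoidal model category $\mV$. This extends a construction of Leoncini, and uses neither symmetry, nor a cofibrant unit, nor projective model structures.

For every $\mV$, we prove that it is equivalent, already at the $(\infty,2)$-categorical level, to the equipment of $\infty$-categories enriched in the localization of $\mV$.

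The comparison rests on a rectification theorem for monoids and enriched categories which, unlike those of Lurie and Haugseng, needs no smallness assumption, no properness and no monoid axiom.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask how much of the theory of enriched $\infty$-categories is visible from categories strictly enriched in a monoidal model category $\mV$. We show that every enriched $\infty$-category and every profunctor has a strict model, whatever $\mV$ is, and that strict models compute the correct spaces of transformations.

Our starting point is the equipment constructed by Leoncini in \cite{Leo26}. We remove the hypotheses of his existence theorem, and we extend his comparison theorem from two bases of enrichment to all of them.

\subsubsection{The hypotheses at issue}
To pass from a strict structure to a weak one, it is customary to transfer a model structure, or a semi-model structure, from $\mV$ to presheaves, monoids or $\mV$-categories. The transfer imposes conditions on the base.

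\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.39\linewidth}p{0.53\linewidth}}
\hline
\textbf{\small Statement} & \textbf{\small Earlier assumptions on $\mV$}\\
\hline
The equipment exists & Symmetric, cofibrant unit, projective model structures exist \cite{Leo26}\\
It agrees with an equipment of $\infty$-categories & Simplicial sets or topological spaces \cite{Leo26}\\
Monoids can be rectified & Combinatorial, with further conditions \cite{HA,Hau15}; or at least symmetric and cofibrantly generated \cite{PS18,Hau19,WY17}\\
Enriched $\infty$-categories can be rectified & Left proper, tractable, cofibrant unit, monoid axiom \cite{Hau15}\\
\hline
\end{tabular}
\end{center}

We prove each statement in the left column without the assumptions in the right column. Thus $\mV$ may be cubical sets with the geometric product, which is not symmetric, or $S$-modules, whose unit is not cofibrant. It may also be spaces with Str\o m's model structure, or complexes of abelian groups up to chain homotopy, a model category which is not cofibrantly generated \cite{CH02}.

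The reason is that lifting properties need not be transferred. It is enough to factor maps of strict algebras as cofibrations followed by weak equivalences, and this can always be done in countably many steps (Lemma~\ref{lem:factor}).

\subsubsection{Overview and results}
Let $\sV$ be the monoidal $\infty$-category underlying $\mV$. An object of $\mV$ is \emph{semicofibrant} if tensoring with it, on either side, is a left Quillen functor. When the unit is cofibrant, this just means cofibrant. After the preliminaries of \textbf{Section~\ref{sec:prelim}}, we prove the following in \textbf{Section~\ref{sec:equipment}}.

\medskip
\emph{\textbf{Theorem~\ref{th:equipment} and Proposition~\ref{prop:closed}.} For every monoidal model category $\mV$, the small $\mV$-categories with semicofibrant hom-objects are the objects of a closed $\infty$-equipment $\bP_\mV$, and hence of a closed equipment in Wood's sense.}
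\medskip

\textbf{Section~\ref{sec:monoids}} rectifies monoids. \textbf{Section~\ref{sec:comparison}} deduces the main result.

\medskip
\emph{\textbf{Theorem~\ref{th:main}.} For every monoidal model category $\mV$, the $\infty$-equipment $\bP_\mV$ is equivalent to the $\infty$-equipment $\bE(\sV)$ of $\sV$-enriched $\infty$-categories and profunctors.}
\medskip

Whenever Leoncini's equipment is defined, it is the full subequipment of ours on the locally fibrant objects. It therefore embeds fully into the equipment of enriched $\infty$-categories. The embedding is an equivalence if $\mV$ is cofibrantly generated, or has all objects fibrant, or has all objects cofibrant (Theorem~\ref{th:leoncini}). This covers every base tabulated in the introduction of \cite{Leo26}. For other bases we do not know whether local fibrancy can be arranged; our remaining results do not need it.

It follows that $\bP_\mV$, pointed by the unit $\mV$-category, determines the monoidal $\infty$-category $\sV$ and is determined by it (Corollary~\ref{cor:invariance}). Finally, \textbf{Section~\ref{sec:addendum}} removes the hypotheses from Haugseng's theorem.

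\medskip
\emph{\textbf{Theorem~\ref{th:DK}.} For every monoidal model category $\mV$, the localization of locally semicofibrant $\mV$-categories at the Dwyer--Kan equivalences is Gepner and Haugseng's $\infty$-category $\Cat_\infty^{\sV}$. If the unit is cofibrant, one may use all small $\mV$-categories.}

\subsubsection{Timeline and related work}
Equipments go back to Wood \cite{Woo82}, and Riehl and Verity use a virtual version to organize $(\infty,1)$-category theory \cite{RV22}. Shulman studied derived bimodules over a homotopical base by means of bar constructions \cite{Shu06}, and Imamura treated the equipment of dg-categories \cite{Ima24}. The existence theorem that we extend is \cite[Theorem 3.15]{Leo26}, and the comparison with quasicategories is \cite[Theorem 5.21]{Leo26}. Quillen profunctors and their hom-wise localization come from that paper. It also announces, as forthcoming work, a comparison with the frameworks of Hinich and Heine.

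Enriched $\infty$-categories were developed by Lurie, Gepner--Haugseng, Hinich and Heine \cite{HA,GH15,Hin20,Hei23,Hei24}. We use Hinich's description by monads, and the point of view of Reutter and Zetto \cite{RZ25}, for whom an enriched $\infty$-category is a module with marked representables. Over a well-behaved combinatorial base, one expects Theorem~\ref{th:main} from these works together with the known rectification theorems.

Rectification by monadicity is due to Lurie \cite[4.1.8.4 and 4.3.3.17]{HA}, and relies on a filtration of Schwede and Shipley \cite{SS00}. Haugseng applied it to enriched categories \cite{Hau15}. Pavlov--Scholbach, Chu--Haugseng and Haugseng gave operadic versions in the presence of transferred model structures \cite{PS18,CH20,Hau19}, and White and Yau passed to semi-model structures \cite{WY17}. Section~\ref{sec:monoids} keeps Lurie's strategy, including his ``good'' diagrams, and Section~\ref{sec:addendum} keeps Haugseng's. Our contribution there is to carry them out within Cisinski's theory of cofibration categories \cite{Cis19}. The small object argument is replaced by an alternating construction, similar in shape to those of Kelly \cite{Kel80}, which only has to converge up to homotopy. Semicofibrant objects are due to Lewis and Mandell \cite{LM07}. The idea of enlarging the cofibrations so that the unit becomes cofibrant is Muro's \cite{Mur15}.

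\section{Equipments and cofibration categories}\label{sec:prelim}

The words \emph{cocomplete} and \emph{cocontinuous} refer to small colimits, and large categories are small in a second universe. Localizations are $\infty$-categorical. Localization preserves finite products \cite[4.1.7.2]{HA}. Hence adjunctions, monoidal structures and actions descend to localizations whenever the functors involved preserve the maps being inverted.

\subsection{Equipments and their equivalences}
By an $(\infty,2)$-category we mean an $\infty$-category enriched in large $\infty$-categories.

\begin{definition}
An \emph{$\infty$-equipment} is an $(\infty,2)$-category with a class of \emph{vertical} arrows, containing the identities and closed under composition and isomorphism, such that every vertical arrow has a right adjoint. It is \emph{closed} if composition has a right adjoint in each variable.

A functor of $\infty$-equipments is an \emph{equivalence} if it is an equivalence on hom-$\infty$-categories, preserves and reflects vertical arrows, and is surjective on objects up to mutually inverse vertical arrows.
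\end{definition}

Replacing each hom-$\infty$-category by its homotopy category gives an equipment in Wood's sense, the \emph{homotopy equipment}. An equivalence induces biequivalences on its vertical and horizontal fragments, that is, an equipment biequivalence \cite[\S2.2]{Leo26}.

\subsection{Monadicity}
Call $U\colon\sD\to\sC$ a \emph{Beck functor} if it is conservative, it has a left adjoint $F$, and $\sD$ has geometric realizations which $U$ preserves. We use two results of Lurie.
\begin{itemize}
\item[(B1)] Every $D\in\sD$ is the geometric realization of $(FU)^{\bullet+1}D$ \cite[4.7.3.5 and 4.7.2.7]{HA}.
\item[(B2)] If $U'\colon\sD'\to\sC$ is another Beck functor, then a functor $\Gamma\colon\sD\to\sD'$ over $\sC$ is an equivalence provided the mate $F'\to\Gamma F$ is invertible \cite[4.7.3.16]{HA}.
\end{itemize}
The next lemma is a form of Linton's description of algebras \cite{Lin69}.

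\begin{lemma}\label{lem:linton}
Let $F\colon\sC\rightleftarrows\sD:U$ be an adjunction of cocomplete $\infty$-categories, with $U$ conservative and cocontinuous. Let $Z$ be a presheaf of large spaces on $\sD$ which sends small colimits to limits. If $ZF$ is representable, so is $Z$.
\end{lemma}

\begin{proof}
Let $\widehat\sD$ be the $\infty$-category of such presheaves. The embedding $\sD\to\widehat\sD$ is the universal cocontinuous functor to an $\infty$-category with large colimits \cite[5.3.6.2]{HTT}. Hence $F\dashv U$ extends to an adjunction $\widehat F\dashv\widehat U$ of functors preserving large colimits. By adjunction $\widehat UZ=ZF$, so $\widehat U$ is conservative by (B1) for $U$. Now (B1) for $\widehat U$ writes $Z$ as the realization of $(\widehat F\widehat U)^{\bullet+1}Z$. If $\widehat UZ$ lies in $\sC$, all terms lie in $\sD$, and so does $Z$.
\end{proof}

\subsection{Cofibration categories}
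A \emph{chain} is a diagram indexed by a nonzero ordinal and continuous at limit ordinals. The following variant of a standard notion suits our purposes.

\begin{definition}
A \emph{cofibration category} is a cocomplete category $\mM$ with two classes of maps. The \emph{cofibrations} contain the isomorphisms and are closed under pushout and transfinite composition. The \emph{equivalences} are maps in the full subcategory $\mM^c$ of cofibrant objects. We require:
\begin{itemize}
\item[(C1)] the equivalences are exactly the maps inverted by some functor on $\mM^c$;
\item[(C2)] every map in $\mM^c$ is a cofibration followed by an equivalence;
\item[(C3)] in $\mM^c$, the pushout of an equivalence along a cofibration is an equivalence;
\item[(C4)] a levelwise equivalence between chains of cofibrations in $\mM^c$ induces an equivalence on colimits.
\end{itemize}
We write $\gamma\colon\mM^c\to\mM_\infty$ for the localization. A functor is \emph{exact} if it is cocontinuous and preserves cofibrations and equivalences.
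\end{definition}

Model categories are examples \cite[13.1.2]{Hir03}, \cite[\S5.1]{Hov99}. So are powers $\mM^S$ of a cofibration category, with the entrywise structure. By (C1), $\gamma$ inverts only the equivalences.

Let $A\to B$ be a trivial cofibration and $A\to C$ any map in $\mM^c$. Factor the latter through $C'$ by (C2). Then (C3) applies to $C'\to C'\sqcup_AB$ and to $C'\sqcup_AB\to C\sqcup_AB$, so $C\to C\sqcup_AB$ is an equivalence. By (C4), trivial cofibrations are also closed under transfinite composition, and hence under coproducts. Thus $\mM^c$ is a homotopy cocomplete category with weak equivalences and cofibrations, and the duals of the results of \cite[\S\S7.4, 7.5 and 7.7]{Cis19} give the following.
\begin{itemize}
\item[(L1)] $\mM_\infty$ is cocomplete, and $\gamma$ preserves coproducts and pushouts along cofibrations. Every arrow of $\mM_\infty$ is isomorphic to some $\gamma f$.
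\item[(L2)] An exact functor $H$ induces a cocontinuous functor $H_\infty$.
\item[(L3)] $(\mM^S)_\infty\simeq(\mM_\infty)^S$ for every small set $S$ \cite[7.7.1]{Cis19}.
\item[(L4)] Let $\mM^c\subset\mD\subset\mM$ be full, and suppose the equivalences are extended to a class $W$ in $\mD$ satisfying two-out-of-three. If every map in $\mD$ with cofibrant domain is a cofibration followed by a map in $W$, then $\mM_\infty\simeq\mD[W^{-1}]$ \cite[7.5.18]{Cis19}.
\end{itemize}
Ken Brown's lemma also holds: a functor on $\mM^c$ which inverts trivial cofibrations inverts all equivalences.

\subsection{Some lemmas}

\begin{lemma}\label{lem:alternate}
Let $Y_0\to X_0\to Y_1\to X_1\to\cdots$ be a sequence in $\mM^c$. If every $Y_n\to Y_{n+1}$ is a cofibration and every $X_n\to X_{n+1}$ is an equivalence, then $X_0\to\colim Y_n$ is an equivalence.
\end{lemma}

\begin{proof}
Use (C2) repeatedly to build a chain of cofibrations $Z_0\to Z_1\to\cdots$ in $\mM^c$ with a levelwise equivalence to the given sequence. By (C4) for the even terms, $\colim Z_n\to\colim Y_n$ is an equivalence. The odd terms form a chain of trivial cofibrations, so $Z_1\to\colim Z_n$ is an equivalence. So is $Z_1\to X_0$, and we conclude by two-out-of-three.
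\end{proof}

Let $F\colon\mM\rightleftarrows\mE:U$ be an adjunction with $\mE$ cocomplete. Given $i\colon K\to L$ and $K\to UA$, put $A[i]=A\sqcup_{FK}FL$. We call $A\to A[i]$ a \emph{cell attachment} if $i$ is a cofibration in $\mM^c$.

\begin{lemma}\label{lem:factor}
Suppose that $U$ preserves colimits of chains, and that $UA\to UA[i]$ is a cofibration for every cell attachment with $UA$ cofibrant. Then every map $A\to B$ with $UA$ and $UB$ cofibrant factors as $A\to A_\omega\to B$, where the first map is an $\omega$-composite of cell attachments and $UA_\omega\to UB$ is an equivalence. If $\mM$ is a model category, $UB$ need not be cofibrant.
\end{lemma}

\begin{proof}
Put $A_0=A$. Given $A_n\to B$, factor its underlying map as a cofibration $i_n\colon UA_n\to X_n$ followed by an equivalence $X_n\to UB$. Let $A_{n+1}=A_n[i_n]$, formed along the identity of $UA_n$; it comes with a map to $B$. We obtain a sequence
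$$UA_0\to X_0\to UA_1\to X_1\to\cdots$$
over $UB$, which satisfies the hypotheses of Lemma~\ref{lem:alternate} by two-out-of-three. Put $A_\omega=\colim A_n$. Both $X_0\to UA_\omega$ and $X_0\to UB$ are equivalences, hence so is $UA_\omega\to UB$.
\end{proof}

\begin{proposition}\label{prop:modules}
Let $T$ be an exact monad on a cofibration category $\mM$, with adjunction $F\colon\mM\rightleftarrows\mM^T:U$. Choose as cofibrations in $\mM^T$ any class which contains the isomorphisms, is closed under pushout and transfinite composition, and makes $F$ and $U$ preserve cofibrations. Let $U$ create the equivalences. Then $\mM^T$ is a cofibration category, and $U_\infty$ is conservative and cocontinuous with left adjoint $F_\infty$. Moreover, $(\mM^T)_\infty$ is the localization of the category of all algebras with cofibrant underlying object.
\end{proposition}

\begin{proof}
Since $U$ creates colimits, (C1), (C3) and (C4) are inherited from $\mM$. Lemma~\ref{lem:factor} gives (C2), and with (L4) it gives the last assertion. Both $F$ and $U$ are exact, so the adjunction descends and (L2) applies. Conservativity can be tested on arrows $\gamma f$ by (L1), where it follows from (C1).
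\end{proof}

The maps whose underlying map is a cofibration are always a possible choice. As a first use we recover two known facts, cf.\ \cite[\S7.9]{Cis19}.

\begin{corollary}\label{cor:diagrams}
Let $\mM$ be a cofibration category.
\begin{itemize}
\item[(i)] For a small category $J$, the localization of $\Fun(J,\mM^c)$ at the levelwise equivalences is $\Fun(J,\mM_\infty)$.
\item[(ii)] $\gamma$ preserves colimits of $\omega$-chains of cofibrations.
\end{itemize}
\end{corollary}

\begin{proof}
Diagrams are the algebras for the exact monad $(TX)_j=\coprod_{i\to j}X_i$ on $\mM^{\operatorname{ob}J}$. By Proposition~\ref{prop:modules} and (L3), both sides of (i) have Beck functors to $(\mM_\infty)^{\operatorname{ob}J}$. The left adjoints agree because $\gamma$ preserves coproducts, so (B2) applies.

For (ii), take $J=\omega$ and choose the Reedy cofibrations in Proposition~\ref{prop:modules}. The cofibrant objects are the chains of cofibrations in $\mM^c$. By (C4), the adjunction between colimits and constant diagrams descends to the localizations. Together with (i), this is the claim.
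\end{proof}

\section{The equipment of a monoidal model category}\label{sec:equipment}

\subsubsection{Assumptions on $\mV$}
From now on $\mV$ is a monoidal model category in Hovey's sense \cite[4.2.6]{Hov99}. Thus $\mV$ is bicomplete and biclosed, and the pushout-product $\pp$ satisfies the usual axiom. For a cofibrant replacement $q\colon I\to\tu$ of the unit, $q\otimes X$ and $X\otimes q$ are weak equivalences when $X$ is cofibrant. We assume nothing else.

\subsection{Semicofibrant objects}

\begin{definition}
A map $f$ in $\mV$ is a \emph{semicofibration} if $f\pp-$ and $-\pp f$ preserve cofibrations and trivial cofibrations. Let $\mV^c$ be the category of semicofibrant objects. A map $f$ in $\mV^c$ is an \emph{equivalence} if $I\otimes f$ is a weak equivalence.
\end{definition}

Cofibrations are semicofibrations, and between cofibrant objects the equivalences are the weak equivalences. If $\tu$ is cofibrant, then semicofibrations are cofibrations, so nothing has changed.

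\begin{definition}
A \emph{monoidal cofibration category} is a cofibration category with a biclosed monoidal structure, such that the unit is cofibrant, cofibrations are closed under $\pp$, and equivalences are closed under $\otimes$.
\end{definition}

\begin{lemma}\label{lem:semi}
The semicofibrations and the equivalences make $\mV$ a monoidal cofibration category. Its localization $\sV=\mV_\infty$ is the underlying $\infty$-category of the model category $\mV$.
\end{lemma}

\begin{proof}
By adjunction, semicofibrations are defined by a left lifting property, so they are closed under pushout and transfinite composition. They are closed under $\pp$ by associativity, and they include its unit $\varnothing\to\tu$. The functor $I\otimes-$ is cocontinuous and sends semicofibrations to cofibrations. Hence (C1), (C3) and (C4) follow from the same properties of the model structure.

For $X\in\mV^c$, the objects $I\otimes X$ and $X\otimes I$ are cofibrant, so the maps
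$$I\otimes X\leftarrow I\otimes X\otimes I\to X\otimes I$$
are weak equivalences. Therefore equivalences can equally be tested with $-\otimes I$, and $I\otimes X\to X$ is an equivalence. If $f$ is an equivalence and $Z\in\mV^c$, then $(I\otimes f)\otimes Z$ and $Z\otimes(f\otimes I)$ are weak equivalences, because tensoring with $Z$ is left Quillen. So equivalences are closed under $\otimes$.

For (C2), let $f\colon X\to Y$ be in $\mV^c$. Factor $I\otimes f$ as a cofibration $I\otimes X\to Z$ followed by a weak equivalence, and put $Z'=X\sqcup_{I\otimes X}Z$. Then $f$ factors through the cofibration $X\to Z'$. The map $Z\to Z'$ is an equivalence by (C3), and so is $Z\to I\otimes Y\to Y$. Hence $Z'\to Y$ is an equivalence.

Finally, $I\otimes-$ is a homotopy inverse to the inclusion of the cofibrant objects in $\mV^c$.
\end{proof}

For any monoidal cofibration category $\mW$, the functor $\gamma\colon\mW^c\to\mW_\infty$ is monoidal, and by (L2) the tensor product of $\mW_\infty$ is cocontinuous in each variable. This defines the monoidal structure of $\sV$. It extends the tensor product of cofibrant objects, so it is the usual one, cf.\ \cite[\S3.1]{Hau15}. Being the localization of a model category, $\sV$ is complete. It is biclosed because Quillen adjunctions induce adjunctions of localizations \cite[\S1.5]{Hin16}.

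\subsection{Presheaves}
For a set $S$, let $\Mat_S(\mV)=\mV^{S\times S}$, with the product
$$(X\otimes Y)(a,c)=\coprod_bX(a,b)\otimes Y(b,c).$$
With entrywise semicofibrations and equivalences it is a monoidal cofibration category. Its monoids are the $\mV$-categories with object set $S$. \emph{Until further notice, $\mV$-categories are small and have semicofibrant hom-objects.}

For such an $\mA$, the category $\Psh(\mA)$ of presheaves is the category of left $\mA$-modules in $\mV^S$. It carries a right action of $\mV$ and contains the representables $\y a=\mA(-,a)$. Define the \emph{projective cofibrations} as the smallest class defined by a left lifting property which contains the \emph{generators} $\y a\otimes i$, for $i$ a semicofibration. If $\tu$ is cofibrant, these are the maps which lift against pointwise trivial fibrations. No factorization is being claimed here.

We use the following consequence of adjointness. Suppose that a left adjoint, or the pushout-product with a transformation between left adjoints, sends the generators into a class defined by a left lifting property. Then it sends all projective cofibrations into that class.

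Applied to evaluation, this shows that projective cofibrations are pointwise semicofibrations. Applied to $-\pp i$, it shows that $p\pp i$ is a projective cofibration when $p$ is one and $i$ is a semicofibration. By Proposition~\ref{prop:modules}, the projective cofibrations and pointwise equivalences make $\Psh(\mA)$ a cofibration category. By (L2), $\Psh(\mA)_\infty$ is a right $\sV$-module whose action is cocontinuous in each variable. By (B1), it is generated under colimits by the objects $\y a\otimes v$. The mirror images of these statements hold for right $\mA$-modules.

\begin{lemma}\label{lem:tensor}
Let $X$ be a pointwise semicofibrant right $\mA$-module and let $P\in\Psh(\mA)^c$. Then $X\otimes_\mA P$ is semicofibrant, and this construction preserves equivalences in each variable.
\end{lemma}

\begin{proof}
The functor $X\otimes_\mA-$ sends $\y a\otimes i$ to the semicofibration $X(a)\otimes i$, which gives the first claim.

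For the variable $X$, apply Ken Brown's lemma to right modules with the pointwise semicofibrations. We need only treat a map $j$ such that every $I\otimes j_a$ is a trivial cofibration. The pushout-product over $\mA$ with $I\otimes j$ sends $\y a\otimes i$ to the trivial cofibration $(I\otimes j_a)\pp i$. It therefore sends $\varnothing\to P$ to a trivial cofibration, namely $I\otimes j\otimes_\mA P$.

For the variable $P$, choose an equivalence $X'\to X$ with $X'$ projectively cofibrant. By the previous paragraph we may replace $X$ by $X'$. The mirror image of that paragraph then applies.
\end{proof}

\subsection{Quillen profunctors}
A functor is \emph{linear} if it commutes with the right action up to a given coherent isomorphism.

\begin{definition}
A \emph{Quillen profunctor} $H\colon\mA\nrightarrow\mB$ is a cocontinuous linear functor $\Psh(\mA)\to\Psh(\mB)$ such that every $H\y a$ is projectively cofibrant. With linear transformations these form a category $\Quil(\mA,\mB)$. A transformation is an \emph{equivalence} if its components at the representables are.
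\end{definition}

Every presheaf is canonically a coequalizer of free ones. Hence restriction to representables identifies cocontinuous linear functors with $\mB$--$\mA$-bimodules $X$, the inverse being $X\mapsto X\otimes_\mA-$. A Quillen profunctor sends the generator $\y a\otimes i$ to the projective cofibration $H\y a\otimes i$, so it preserves projective cofibrations. By Lemma~\ref{lem:tensor} it is exact, and an equivalence of Quillen profunctors is an equivalence at every cofibrant presheaf. Thus Quillen profunctors form a $2$-category whose composition preserves equivalences.

\begin{definition}
Let $\bP_\mV$, or simply $\bP$, be the $(\infty,2)$-category obtained by localizing each $\Quil(\mA,\mB)$. An arrow $H$ is \emph{vertical} if every $H\y a$ is isomorphic in $\Psh(\mB)_\infty$ to a representable.
\end{definition}

We regard a set $S$ as a discrete $\mV$-category, so that $\Psh(S)=\mV^S$. If $S=\operatorname{ob}\mA$, the free and forgetful functors are adjoint Quillen profunctors
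$$F\colon S\nrightarrow\mA,\qquad U\colon\mA\nrightarrow S,\qquad F\dashv U.$$

\begin{lemma}\label{lem:yoneda}
Let $S=\operatorname{ob}\mA$.
\begin{itemize}
\item[(i)] Evaluation at the representables is an equivalence $\bP(S,\mB)\simeq(\Psh(\mB)_\infty)^S$.
\item[(ii)] $\bP(\mA,\mB)$ is cocomplete. The functor $-\circ F\colon\bP(\mA,\mB)\to\bP(S,\mB)$ is conservative and cocontinuous, with left adjoint $-\circ U$.
\item[(iii)] Composition in $\bP$ is cocontinuous in each variable.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is (L3). Bimodules are the algebras for the exact monad
$$(TN)_a=\coprod_{a'}N_{a'}\otimes\mA(a',a)$$
on $\Psh(\mB)^S$, and $\Quil(\mA,\mB)$ corresponds to those with cofibrant underlying object. So (ii) is Proposition~\ref{prop:modules}.

By (i) and (ii), colimits in $\bP(\mA,\mC)$ are detected by evaluation at representables. Thus (iii) amounts to the cocontinuity of
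$$\bP(\mB,\mC)\times\Psh(\mB)_\infty\to\Psh(\mC)_\infty,\qquad(H,P)\mapsto HP,$$
in each variable. In $P$ it follows from (L2). Consequently the objects $P$ for which $H\mapsto HP$ is cocontinuous are closed under colimits. They include every $\y b\otimes v$ by (ii), so they include all objects.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{th:equipment}
For every monoidal model category $\mV$, the vertical arrows make $\bP_\mV$ an $\infty$-equipment.
\end{theorem}

\begin{proof}
Vertical arrows clearly have the required closure properties. Let $L\colon\mA\nrightarrow\mB$ be vertical and put $S=\operatorname{ob}\mA$. Choose objects $fa\in\mB$ with $L\y a\simeq\y(fa)$. By Lemma~\ref{lem:yoneda}(i), $LF$ is isomorphic to the Quillen profunctor $(v_a)\mapsto\coprod_a\y(fa)\otimes v_a$. The right adjoint of the latter is $R(P)=(P(fa))_{a\in S}$, which is again a Quillen profunctor, and the unit and counit are linear. Hence $LF\dashv R$ in $\bP$.

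Call $K\in\bP(\mA,\mA)$ \emph{extendable} if there are $K'\in\bP(\mB,\mA)$ and $\eta\colon K\to K'L$ such that
\begin{equation}\label{eq:extend}
\Map(MK',G)\to\Map(MK,GL),\qquad\varphi\mapsto\varphi L\circ M\eta,
\end{equation}
is an equivalence for all $\mC$, all $M\in\bP(\mA,\mC)$ and all $G\in\bP(\mB,\mC)$.

Every arrow of the form $K_0U$ is extendable. Take $K'=K_0R$, and let $\eta$ be $K_0$ applied to the composite $U\to RLFU\to RL$ of a unit and a counit. Then \eqref{eq:extend} is the composite of the adjunction equivalences
$$\Map(MK_0R,G)\simeq\Map(MK_0,GLF)\simeq\Map(MK_0U,GL).$$

Extendable arrows are closed under colimits. Indeed, the case $M=\id$ says that $K\mapsto K'$ is a partially defined left adjoint of $-\circ L$, so it is functorial. For $K=\colim K_i$ take $K'=\colim K_i'$. By Lemma~\ref{lem:yoneda}(iii), the map \eqref{eq:extend} for $K$ is the limit of those for the $K_i$.

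By Lemma~\ref{lem:yoneda}(ii) and (B1), $\id_\mA$ is a geometric realization of arrows of the form $K_0U$. It is therefore extendable, say by $\eta\colon\id_\mA\to L^\vee L$. Taking $M=L$ and $G=\id_\mB$ gives $\epsilon\colon LL^\vee\to\id_\mB$ with $\epsilon L\circ L\eta\simeq\id_L$. Now take $M=\id_\mA$ and $G=L^\vee$. The map \eqref{eq:extend} sends both $L^\vee\epsilon\circ\eta L^\vee$ and $\id_{L^\vee}$ to $\eta$, which gives the other triangle identity. Hence $L\dashv L^\vee$.
\end{proof}

\subsubsection{Closedness}

\begin{proposition}\label{prop:closed}
The $\infty$-equipment $\bP_\mV$ is closed.
\end{proposition}

\begin{proof}
Between sets, $\bP(S,T)\simeq\sV^{T\times S}$ and composition is matrix multiplication. It has a right adjoint in each variable because $\sV$ is complete and biclosed.

In general, the functor $X\mapsto UXF$ from $\bP(\mA,\mB)$ to matrices is conservative and cocontinuous, with left adjoint $x\mapsto FxU$. Fix $Z\in\bP(\mA,\mC)$. For $H\in\bP(\mB,\mC)$ and $X\in\bP(\mA,\mB)$, put $\Theta(H,X)=\Map(HX,Z)$. This sends colimits in either variable to limits. For matrices $h$ and $x$, the space
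$$\Theta(FhU,FxU)\simeq\Map(h\otimes\mB\otimes x,\,UZF)$$
is representable in each of $h$ and $x$. By (B1), any $H$ is a realization of arrows $FhU$. So $x\mapsto\Theta(H,FxU)$ is a limit of representables, and is representable since $\sV$ is complete. By Lemma~\ref{lem:linton}, $\Theta(H,-)$ is representable. The same argument applies to $\Theta(-,X)$.
\end{proof}

We write $[H,-]$ for the right adjoint of $H\circ-$.

\section{Strict models of weak monoids}\label{sec:monoids}

In this section $\mW$ is any monoidal cofibration category, and $F\colon\mW\rightleftarrows\Mon(\mW):U$ is the free monoid adjunction. The monad $UFX=\coprod_nX^{\otimes n}$ preserves sifted colimits. Hence $U$ creates them, and $\Mon(\mW)$ is cocomplete \cite{Lin69}.

\subsection{The cofibration category of monoids}
We recall the filtration of \cite[\S6]{SS00}. Its construction uses only colimits and their preservation by $\otimes$; see \cite[\S3.2]{Hau15} for the nonsymmetric form. For a monoid $A$ and maps $i\colon K\to L$ and $K\to UA$, the map $UA\to UA[i]$ is the composite of a chain $UA=P_0\to P_1\to\cdots$, in which $P_{m-1}\to P_m$ is a pushout of
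\begin{equation}\label{eq:filtration}
(UA\otimes i)^{\pp m}\otimes UA.
\end{equation}
The chain and the pushout squares are natural in the data.

\begin{lemma}\label{lem:monoids}
Take as cofibrations of $\Mon(\mW)$ the transfinite composites of cell attachments, and let $U$ create the equivalences. Then $\Mon(\mW)$ is a cofibration category, and $\Mon(\mW)_\infty$ is the localization of $\Mon(\mW^c)$. The functor $U_\infty\colon\Mon(\mW)_\infty\to\mW_\infty$ is conservative, with left adjoint induced by $F$.
\end{lemma}

\begin{proof}
If $UA$ is cofibrant and $i$ is a cofibration in $\mW^c$, then \eqref{eq:filtration} is a cofibration in $\mW^c$. Hence $U$ sends cofibrations out of $A$ to cofibrations. The initial monoid is $\tu$, so cofibrant monoids have cofibrant underlying objects. Now (C1) and (C4) are inherited from $\mW$. Lemma~\ref{lem:factor} gives (C2), and with (L4) it identifies the localization.

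For (C3), let $A\to A'$ be an equivalence and $A\to A[i]$ a cell attachment. The domain and codomain of \eqref{eq:filtration} are built from $UA$ and $i$ by tensor products and pushouts along cofibrations. Then $UA[i]$ is built by further such pushouts and a chain of cofibrations. All these operations are preserved by $\gamma$, so $A[i]\to A'[i]$ is an equivalence. Transfinite induction and (C4) extend this to all cofibrations.

Finally, $F$ sends cofibrant objects to cofibrant monoids, and it preserves equivalences by the formula for $UF$. So the adjunction descends. Conservativity follows from (L1) and (C1).
\end{proof}

\subsection{Geometric realizations}
Let $\mM$ be a cofibration category. Call $X\colon\Delta^\op\to\mM^c$ \emph{good} if its colimit in $\mM$ is cofibrant and is preserved by $\gamma$. A \emph{good cofibration} is a levelwise cofibration between good objects which induces a cofibration on colimits. Constant diagrams in $\mM^c$ are good, since $\Delta^\op$ is weakly contractible.

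\begin{lemma}\label{lem:good}
\leavevmode
\begin{itemize}
\item[(i)] Good cofibrations are closed under coproducts, under $\omega$-composites, and under pushout along maps to good objects.
\item[(ii)] A map from a good object to a levelwise cofibrant one factors as a good cofibration followed by a levelwise equivalence.
\item[(iii)] In $\mW$, good objects are closed under the levelwise tensor product, and good cofibrations are closed under $\pp$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In each simplicial degree, and also on colimits, these constructions are preserved by $\gamma$, by (L1) and Corollary~\ref{cor:diagrams}(ii). So the cocone in $\mM_\infty$ to be examined is a colimit of colimit cocones, and hence is a colimit cocone.

(ii) Apply Lemma~\ref{lem:factor} to the forgetful functor $\mM^{\Delta^\op}\to\mM^{\mathbb N}$. The cell attachments are pushouts of maps $\coprod_n\Delta^n\cdot i_n$, where each $i_n$ is a cofibration in $\mM^c$ and the dot denotes the degreewise copower. For $K$ cofibrant, $\Delta^n\cdot K$ is the left Kan extension of $K$ along $\{[n]\}\to\Delta^\op$. This remains true after applying $\gamma$, which preserves coproducts. Its colimit is therefore $K$ in both $\mM$ and $\mM_\infty$. Thus $\Delta^n\cdot i_n$ is a good cofibration, and (i) concludes.

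(iii) The category $\Delta^\op$ is sifted, also as an $\infty$-category \cite[5.5.8.4]{HTT}. Hence $\colim(X\otimes Y)\simeq\colim X\otimes\colim Y$ in both $\mW$ and $\mW_\infty$, which proves the first claim. It follows that tensoring with a good object preserves good cofibrations. If $f$ and $g$ are good cofibrations, the domain of $f\pp g$ is then good by (i). The map $f\pp g$ is a levelwise cofibration, and its colimit is the cofibration $\colim f\pp\colim g$.
\end{proof}

\begin{proposition}\label{prop:realizations}
The functor $U_\infty\colon\Mon(\mW)_\infty\to\mW_\infty$ is a Beck functor.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:monoids} and (L1), it remains to show that $U_\infty$ preserves geometric realizations. By Corollary~\ref{cor:diagrams}(i), every simplicial object of $\Mon(\mW)_\infty$ is isomorphic to $\gamma B$ for a simplicial object $B$ in cofibrant monoids. We construct a levelwise equivalence $A\to B$ such that $A$ is good in $\Mon(\mW)$ and $UA$ is good in $\mW$. This suffices, since $U$ preserves the strict colimit of $A$.

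Let $A_0$ be the constant simplicial monoid $\tu$. Suppose we have a map of simplicial monoids $A_n\to B$ with $A_n$ and $UA_n$ good. By Lemma~\ref{lem:good}(ii), factor $UA_n\to UB$ as a good cofibration $i_n\colon UA_n\to X_n$ followed by a levelwise equivalence. Define $A_{n+1}=A_n[i_n]$ levelwise, with its induced map to $B$.

Both $F$ and its localization are left adjoints, so $Fi_n$ is a good cofibration of simplicial monoids. Its pushout $A_n\to A_{n+1}$ is one too, by Lemma~\ref{lem:good}(i). By Lemma~\ref{lem:good}(iii), the maps \eqref{eq:filtration} for $A_n$ and $i_n$ are good cofibrations in $\mW$. By naturality of the filtration and Lemma~\ref{lem:good}(i), so is $UA_n\to UA_{n+1}$. This completes the inductive step.

Put $A=\colim_nA_n$. Then $A$ and $UA$ are good, again by Lemma~\ref{lem:good}(i). In each simplicial degree we have performed the construction of Lemma~\ref{lem:factor}, so $A\to B$ is a levelwise equivalence.
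\end{proof}

\subsection{Rectification}

\begin{theorem}\label{th:monoids}
For every monoidal cofibration category $\mW$, the functor
$$\Mon(\mW^c)\to\Alg(\mW_\infty)$$
induced by $\gamma$ is a localization at the underlying equivalences. In particular, this holds for every monoidal model category.
\end{theorem}

\begin{proof}
We have a functor $\Mon(\mW)_\infty\to\Alg(\mW_\infty)$ over $\mW_\infty$. The forgetful functor of the source is a Beck functor by Proposition~\ref{prop:realizations}. So is that of the target, and its left adjoint is $X\mapsto\coprod_nX^{\otimes n}$ \cite[3.2.2.6, 3.2.3.1 and 4.1.1.18]{HA}. The mate in (B2) is
$$\coprod_n(\gamma X)^{\otimes n}\to\gamma\Bigl(\coprod_nX^{\otimes n}\Bigr).$$
It is invertible because $\gamma$ is monoidal and preserves coproducts. The last assertion follows from Lemma~\ref{lem:semi}.
\end{proof}

\section{Proof of the equivalence with enriched $\infty$-category theory}\label{sec:comparison}

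\subsection{The equipment of enriched $\infty$-categories}
By a \emph{module} we now mean a cocomplete $\infty$-category with a right $\sV$-action which is cocontinuous in each variable. Modules form an $(\infty,2)$-category, whose homs $\Fun^L_\sV$ consist of the cocontinuous linear functors. We use two standard facts.
\begin{itemize}
\item[(M1)] Each $\Fun^L_\sV(\mathscr M,\sN)$ is cocomplete, and its colimits and isomorphisms are detected pointwise \cite[\S4.8.4]{HA}.
\item[(M2)] $\sV^S$ is the free module on the set $S$: evaluation at the basis vectors $e_a$ is an equivalence $\Fun^L_\sV(\sV^S,\sN)\simeq\sN^S$ \cite[\S4.5]{Hin20}.
\end{itemize}
Following \cite[4.5.3]{Hin20} and \cite{RZ25}, a \emph{$\sV$-enriched $\infty$-category} with object set $S$ is an algebra $A$ in $\Fun^L_\sV(\sV^S,\sV^S)$. Its module of presheaves is $\mP(A)=\LMod_A(\sV^S)$. A presheaf is \emph{representable} if it is isomorphic to the free $A$-module on some $e_a$. Allowing spaces of objects gives nothing more, up to fully faithful and essentially surjective functors \cite[5.3.17]{GH15}.

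\begin{definition}
Let $\bE(\sV)$ be the $(\infty,2)$-category whose objects are the $\sV$-enriched $\infty$-categories and whose homs are $\Fun^L_\sV(\mP(A),\mP(B))$. An arrow is \emph{vertical} if it preserves representables.
\end{definition}

This depends only on the monoidal $\infty$-category $\sV$. The vertical arrows are the enriched functors of the marked module approach. For presentable $\sV$, they are identified with the functors between complete enriched $\infty$-categories of \cite{GH15} in \cite{RZ25}.

\subsection{Comparison with the equipment of $\mV$-categories}

\begin{proposition}\label{prop:presheaves}
Every $\mV$-category $\mA$ determines a $\sV$-enriched $\infty$-category $\mA_\infty$ with the same objects, and an equivalence of modules
$$\Psh(\mA)_\infty\simeq\mP(\mA_\infty)$$
which matches the representables. Every $\sV$-enriched $\infty$-category is isomorphic, as an algebra, to some $\mA_\infty$.
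\end{proposition}

\begin{proof}
The category $(\mV^c)^S$ has commuting actions of $\Mat_S(\mV)^c$ on the left and of $\mV^c$ on the right. After localization, the left action is classified by a monoidal functor
\begin{equation}\label{eq:matrices}
\Mat_S(\mV)_\infty\to\Fun^L_\sV(\sV^S,\sV^S).
\end{equation}
By (L3) and (M2), evaluation at the $e_a$ identifies it with the identity of $\sV^{S\times S}$. So it is an equivalence. Let $\mA_\infty$ be the image of the algebra $\gamma\mA$. The last assertion is now Theorem~\ref{th:monoids} for $\mW=\Mat_S(\mV)$.

Since $\gamma$ respects both actions, it induces a $\mV^c$-linear functor
$$\LMod_\mA((\mV^c)^S)\to\LMod_{\mA_\infty}(\sV^S)$$
\cite[\S4.3.2]{HA}. Restrict it to $\Psh(\mA)^c$ and localize. We obtain a $\sV$-linear functor $\Psh(\mA)_\infty\to\mP(\mA_\infty)$ over $\sV^S$. Both forgetful functors are Beck functors, by Proposition~\ref{prop:modules} and \cite[\S\S4.2.3--4.2.4]{HA}. The mate of the left adjoints is the isomorphism $\mA_\infty\otimes\gamma X\simeq\gamma(\mA\otimes X)$. By (B2) the functor is an equivalence. It preserves free modules, and in particular representables.
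\end{proof}

\begin{theorem}\label{th:main}
For every monoidal model category $\mV$, there is an equivalence of $\infty$-equipments
$$\Phi\colon\bP_\mV\to\bE(\sV),\qquad\Phi(\mA)=\mA_\infty.$$
\end{theorem}

\begin{proof}
We first construct $\Phi$. Right $\sV$-modules in large $\infty$-categories are tensored over large $\infty$-categories by the cartesian product, and this tensoring defines their $(\infty,2)$-category. A functor into that $(\infty,2)$-category is a family of modules with a coherent action of the hom-objects of the source; see \cite[\S6]{Hin20} and \cite{Hei23}. The evaluation functors
$$\Quil(\mA,\mB)\times\Psh(\mA)^c\to\Psh(\mB)^c$$
form a strictly associative and unital action. They are $\mV^c$-linear and preserve equivalences. Since localization preserves finite products, it turns them into an action of $\bP$ on the modules $\Psh(\mA)_\infty$, by cocontinuous functors. With Proposition~\ref{prop:presheaves}, this defines $\Phi$.

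Next, let $S=\operatorname{ob}\mA$ and consider the commutative square
$$\begin{array}{ccc}
\bP(\mA,\mB)&\xrightarrow{\ \Phi\ }&\Fun^L_\sV(\Psh(\mA)_\infty,\Psh(\mB)_\infty)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
\bP(S,\mB)&\xrightarrow{\ \Phi\ }&\Fun^L_\sV(\sV^S,\Psh(\mB)_\infty)
\end{array}$$
whose vertical maps precompose with $F$ and $\Phi F$. The bottom map is an equivalence by Lemma~\ref{lem:yoneda}(i) and (M2). The left map is a Beck functor with left adjoint $-\circ U$, by Lemma~\ref{lem:yoneda}(ii).

The right map is cocontinuous by (M1). It is conservative because the image of $\Phi F$ generates $\Psh(\mA)_\infty$ under colimits. As $\Phi$ carries $F\dashv U$ to an adjunction, the right map has left adjoint $-\circ\Phi U$. The mate of the square is the isomorphism $\Phi K\circ\Phi U\simeq\Phi(KU)$. By (B2), the top map is an equivalence.

By Proposition~\ref{prop:presheaves}, $\Phi$ preserves and reflects vertical arrows. Finally, every algebra $A$ is isomorphic to some $\mA_\infty$. Such an isomorphism gives an equivalence of modules $\mP(A)\simeq\mP(\mA_\infty)$ under $\sV^S$, which is vertical and has a vertical inverse. In particular $\bE(\sV)$ is a closed $\infty$-equipment, since $\bP_\mV$ is one.
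\end{proof}

\subsubsection{Weighted colimits}
Let $W\colon\mA\nrightarrow\mC$ be any arrow of $\bP$, and let $D\colon\mC\to\mE$ and $L\colon\mA\to\mE$ be vertical. A cell $\lambda\colon DW\to L$ exhibits $L$ as the formal $W$-weighted colimit of $D$ if the induced cell $L^\vee\to[W,D^\vee]$ is invertible \cite[\S4.1]{Leo26}. This is the universal property of a weighted colimit in an enriched $\infty$-category, in the following form.

\begin{corollary}
The cell $\lambda$ exhibits $L$ as the formal colimit if and only if the map
$$\Map_{\mP(\mE_\infty)}(L\y a\otimes v,\y e)\to\Map_{\mP(\mE_\infty)}(DW\y a\otimes v,\y e)$$
is an equivalence for all $a\in\mA$, $e\in\mE$ and $v\in\sV$.
\end{corollary}

\begin{proof}
The induced cell is $[\lambda,\id]\colon[L,\id_\mE]\to[DW,\id_\mE]$, and its invertibility is tested on matrix entries. By adjunction, the $(a,e)$-entry of $[H,\id_\mE]$ represents $v\mapsto\Map(H\y a\otimes v,\y e)$. Proposition~\ref{prop:presheaves} computes this space in $\mP(\mE_\infty)$.
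\end{proof}

\subsection{Comparison with Leoncini's equipment}

\begin{theorem}\label{th:leoncini}
Assume, as in \cite{Leo26}, that $\mV$ is symmetric with cofibrant unit, and that presheaves on small locally cofibrant $\mV$-categories admit projective model structures. Then Leoncini's equipment is biequivalent to a full subequipment of the homotopy equipment of $\bE(\sV)$. It is biequivalent to all of it in each of the following cases:
\begin{itemize}
\item[(a)] every object of $\mV$ is fibrant;
\item[(b)] every object of $\mV$ is cofibrant;
\item[(c)] $\mV$ is cofibrantly generated.
\end{itemize}
The same holds before passing to homotopy equipments, for the enhancement of \cite[\S6]{Leo26}.
\end{theorem}

\begin{proof}
Under these assumptions our projective cofibrations are those of the projective model structure. By \cite[Definitions 3.5, 3.6 and 3.12]{Leo26}, our Quillen profunctors are then the left Quillen $\mV$-functors, our equivalences are his cofibrant-wise equivalences, and our vertical arrows are his representable profunctors. So his construction is the restriction of $\bP_\mV$ to the locally fibrant objects, and Theorem~\ref{th:main} gives the first assertion.

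For the second, it suffices to find, for each locally cofibrant $\mA$, an identity-on-objects local weak equivalence $\mA\to\mA'$ with $\mA'$ locally fibrant and cofibrant. Indeed, then $\mA_\infty\simeq\mA'_\infty$. In case (a), take $\mA'=\mA$.

In case (b), choose a projective trivial cofibration $\y\to Y$ of $\mV$-functors $\mA\to\Psh(\mA)$, with $Y$ fibrant. Each $\y a\to Ya$ is a trivial cofibration \cite[Lemma 3.1]{Leo26}. Let $\mA'(a,b)$ be the hom-object from $Ya$ to $Yb$, which is fibrant. In
$$\mA(a,b)\to\mA'(a,b)\to(Yb)(a),$$
the second map is a trivial fibration and the composite is a weak equivalence. So the first map is a weak equivalence.

In case (c), we argue as in \cite{Hov98}. Starting from $\mA$, repeatedly form $\mA[j]$, where $j$ is the coproduct of one generating trivial cofibration for each map from its domain to a hom-object. The maps \eqref{eq:filtration} are trivial cofibrations, so on hom-objects we obtain chains of trivial cofibrations. The domains of the generating trivial cofibrations are small relative to such chains \cite[2.1.16]{Hov99}. At a sufficiently filtered stage the result is therefore locally fibrant, and it is still locally cofibrant.
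\end{proof}

Among the bases tabulated in \cite{Leo26}, the trivial and the two Hurewicz model structures satisfy (a), flexible $2$-categories satisfy (b) \cite{Cam26}, and the others satisfy (c).

\subsection{Model invariance}

\begin{corollary}\label{cor:invariance}
Let $\mV$ and $\mN$ be monoidal model categories. Then $\mV_\infty$ and $\mN_\infty$ are monoidally equivalent if and only if $\bP_\mV$ and $\bP_\mN$ are joined by a zigzag of equivalences of $\infty$-equipments which matches the one-object unit categories.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{th:main}. For the other, \eqref{eq:matrices} with $S$ a point identifies $\mV_\infty$ with the monoidal $\infty$-category of endomorphisms of the unit category.
\end{proof}

\begin{corollary}
If the underlying $\infty$-category of $\mV$ is that of spaces, then the homotopy equipment of $\bP_\mV$ is biequivalent to the Riehl--Verity equipment of quasicategories.
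\end{corollary}

\begin{proof}
Cocontinuity gives $X\otimes Y\simeq X\times Y\times(*\otimes*)$, so the unit of $\sV$ is contractible. The canonical cocontinuous monoidal functor from cartesian spaces to $\sV$ is therefore an equivalence. By Corollary~\ref{cor:invariance} we may take $\mV$ to be simplicial sets. Now apply Theorem~\ref{th:leoncini} and \cite[Theorem 5.21]{Leo26}, which identifies the equipment of locally Kan simplicial categories with that of Riehl and Verity.
\end{proof}

\section{Addendum: the localization at Dwyer--Kan equivalences}\label{sec:addendum}

In this section hom-objects are arbitrary unless stated otherwise. Let $\Alg_{\mathrm{cat}}(\sV)$ be the $\infty$-category of categorical algebras of \cite{GH15}. Its localization at the fully faithful and essentially surjective functors is $\Cat_\infty^\sV$. Let $\mathscr X$ be the full subcategory of categorical algebras whose space of objects is a set. We use the following results.
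\begin{itemize}
\item[(G1)] $\mathscr X$ is a cartesian fibration over sets, whose cartesian arrows are the fully faithful functors. The forgetful functor from the fibre $\mathscr X_S$ to $\sV^{S\times S}$ is a Beck functor, and free algebras are given by the usual coproduct over paths \cite[\S4.3, \S5.3 and Appendix A]{GH15}.
\item[(G2)] Inverting the fully faithful and essentially surjective functors in $\mathscr X$ also gives $\Cat_\infty^\sV$ \cite[5.3.17]{GH15}.
\item[(G3)] Suppose the fibres of a cartesian fibration carry classes of arrows which are preserved by transport. Then localizing the total $\infty$-category at these arrows gives the cartesian fibration with the localized fibres \cite[2.1.4]{Hin16}.
\end{itemize}
A $\mV$-functor between locally semicofibrant categories is a \emph{Dwyer--Kan equivalence} if its image in $\mathscr X$ is fully faithful and essentially surjective. That is, it is an equivalence on hom-objects, and it is essentially surjective on the categories with hom-sets $\pi_0\Map_\sV(\tu,\gamma\mA(a,b))$. When $\tu$ is cofibrant this is the usual notion, which makes sense for all $\mV$-categories.

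\begin{theorem}\label{th:DK}
For every monoidal model category $\mV$, the localization of the category of small locally semicofibrant $\mV$-categories at the Dwyer--Kan equivalences is $\Cat_\infty^\sV$. If the unit is cofibrant, the same holds for the category of all small $\mV$-categories.
\end{theorem}

\begin{proof}
The monoidal functor $\gamma$ induces a map of cartesian fibrations from locally semicofibrant $\mV$-categories to $\mathscr X$. Over $S$, it induces a functor $\Mon(\Mat_S(\mV))_\infty\to\mathscr X_S$ over $\sV^{S\times S}$. Both forgetful functors are Beck functors, by Proposition~\ref{prop:realizations} and (G1). The free algebras agree because $\gamma$ preserves tensor products and coproducts. By (B2) the functor is an equivalence. By (G3), $\mathscr X$ is therefore the localization at the identity-on-objects local equivalences.

Every object of $\mathscr X_T$ is isomorphic to some $\gamma\mB$. Hence every fully faithful functor in $\mathscr X$ is isomorphic to the image of a strict cartesian functor $f^*\mB\to\mB$, for a map of sets $f\colon S\to T$. It is essentially surjective exactly when this strict functor is a Dwyer--Kan equivalence. So (G2) gives the first assertion.

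Now suppose that $\tu$ is cofibrant. By the last clause of Lemma~\ref{lem:factor} and by (L4), $\Mon(\Mat_S(\mV))_\infty$ is also the localization of all $\mV$-categories with object set $S$. By (G3), $\mathscr X$ is then the localization of all small $\mV$-categories at the identity-on-objects local weak equivalences. There, any Dwyer--Kan equivalence $f\colon\mA\to\mB$ becomes isomorphic to $f^*\mB'\to\mB'$, where $\mB'\to\mB$ is a locally cofibrant replacement with the same objects. So the same arrows of $\mathscr X$ remain to be inverted as before.
\end{proof}

\end{document}
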